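# A short proof of the law of the single logarithm for delayed sums of random fields

Claude

*Autonomous unpublished manuscript*

We give a short, elementary proof of Gut and Stadtmüller's law of the single logarithm for delayed sums of i.i.d. random fields, together with its converse. One truncation suffices under the optimal moment condition, and all dimensions and all positions of the window are treated at once.

*Keywords:* delayed sums; law of the single logarithm; multidimensional indices; random fields; truncation; window

## 1. Introduction

This note concerns the almost sure size of sums of i.i.d. random variables over a moving, growing window in the lattice $\mathbf Z_+^d$. Write $|\mathbf n|=n_1\cdots n_d$ and $\log^+x=\max\{\log x,1\}$.

For partial sums of random fields, the strong law is due to Smythe [12] and the law of the iterated logarithm to Wichura [13]. For $d=1$ and $0<\alpha<1$, the strong law for the delayed sums $T_{n,n+n^\alpha}=\sum_{n<k\le n+n^\alpha}X_k$ is due to Chow [2]. Lai [11] found the corresponding *law of the single logarithm* (LSL): if $\mathrm EX=0$, $\mathrm EX^2=\sigma^2$ and $\mathrm E|X|^{2/\alpha}(\log^+|X|)^{-1/\alpha}<\infty$, then

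$$\limsup_{n\to\infty}\frac{T_{n,n+n^\alpha}}{\sqrt{2n^\alpha\log n}}=\sigma\sqrt{1-\alpha}\qquad\text{a.s.}$$

Gut and Stadtmüller [8] proved the LSL and its converse for random fields. Windows with other growth rates are studied in [7, 9, 10], and related laws for increments of random fields in [5]. For $d=1$, sufficiency can also be derived from strong approximation; see [7], Remark 2.2.

The proofs known to us for $d\ge2$ follow Lai's scheme. Each summand is cut into three parts. The smallest part is recentered and fed into Kolmogorov's two exponential bounds, and each of the other parts has its own argument. In [8], the resulting series are summed by means of divisor estimates, and the gaps between selected windows are filled separately in the center of the lattice and near its axes.

Our upper bound consists instead of two applications of one lemma, Lemma 4.1, which bounds sums over arbitrary subsets of windows. We apply it first to the common part of neighbouring windows and then to what is left over. The lower bound and the converse need no truncation. Both come from the second Borel–Cantelli lemma for one tiling of an orthant by windows. The only limit theorems that we quote are the Borel–Cantelli lemmas and the central limit theorem.

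The ingredients have precedents, and our contribution is the way they are combined. The computation in Lemma 4.1 is of the kind used by Fuk and Nagaev [6]. Lemma 4.2 is the blocking argument of de Acosta [1], and inequality (5.4) is classical ([4], Section V.5). A union bound over the discrepancies between all windows and selected ones occurs in [8]. Subsequences with steps proportional to the window width occur in [7], Section 3.2, and an integral test for tail sums in [10], Lemma 3.1.

Section 2 states the theorem. Section 3 deals with the series that we need and Section 4 with the two probability estimates. The proof is in Section 5, and Section 6 records two by-products.

## 2. Setting and main result

Fix $d\ge1$ and $0<\alpha<1$, and let $X$ and $\{X_{\mathbf k},\mathbf k\in\mathbf Z_+^d\}$ be i.i.d. For a finite set $B\subset\mathbf Z_+^d$, put $S(B)=\sum_{\mathbf k\in B}X_{\mathbf k}$. The windows and the delayed sums are defined by

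$$I_n=\{n+1,\dots,n+\lfloor n^\alpha\rfloor\},\qquad W_{\mathbf n}=I_{n_1}\times\dots\times I_{n_d},\qquad T_{\mathbf n}=T_{\mathbf n,\mathbf n+\mathbf n^\alpha}=S(W_{\mathbf n}).$$

As in [8], $\mathbf n\to\infty$ stands for $\min_i n_i\to\infty$.

**Theorem 2.1** (Gut and Stadtmüller [8]). *If $\mathrm EX=0$, $\mathrm EX^2=\sigma^2$ and*

$$\mathrm E|X|^{2/\alpha}(\log^+|X|)^{d-1-1/\alpha}<\infty,\tag{2.1}$$

*then, almost surely,*

$$\limsup_{\mathbf n\to\infty}\frac{T_{\mathbf n}}{\sqrt{2|\mathbf n|^\alpha\log|\mathbf n|}}=\sigma\sqrt{1-\alpha},\qquad \liminf_{\mathbf n\to\infty}\frac{T_{\mathbf n}}{\sqrt{2|\mathbf n|^\alpha\log|\mathbf n|}}=-\sigma\sqrt{1-\alpha}.\tag{2.2}$$

*In the other direction, assume no moments, and suppose that*

$$P\Big(\limsup_{\mathbf n\to\infty}\frac{|T_{\mathbf n}|}{\sqrt{|\mathbf n|^\alpha\log|\mathbf n|}}<\infty\Big)>0.\tag{2.3}$$

*Then $X$ satisfies (2.1) and has mean zero, so that (2.2) is valid with $\sigma^2=\operatorname{Var}X$.*

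We use the abbreviations

$$a(u)=\sqrt{2u^\alpha\log^+u},\qquad a_{\mathbf n}=a(|\mathbf n|),\qquad \varphi(x)=x^{2/\alpha}(\log^+x)^{d-1-1/\alpha},\qquad N_{\mathbf n}=\#W_{\mathbf n}.$$

The function $a$ is increasing and $a(2u)\le2a(u)$. Also, $2^{-d}|\mathbf n|^\alpha\le N_{\mathbf n}\le|\mathbf n|^\alpha$, and $N_{\mathbf n}\sim|\mathbf n|^\alpha$ as $\mathbf n\to\infty$. The letter $C$ stands for positive constants whose values do not matter.

## 3. Preliminaries

A *grid* is a set $\Lambda=\{\lambda_1,\lambda_2,\dots\}^d$, where the $\lambda_j$ are positive integers with $\lambda_j<\lambda_{j+1}\le2\lambda_j$. The *cell* of the grid point $\mathbf m=(\lambda_{j_1},\dots,\lambda_{j_d})$ is the box $Q_{\mathbf m}=\prod_i[\lambda_{j_i},\lambda_{j_i+1})$.

Besides $\mathbf Z_+^d$ itself, we need the grids $\Lambda(\varepsilon,M)$, for $0<\varepsilon\le1$ and $M\in\mathbf Z_+$, given by

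$$\lambda_1=M,\qquad\lambda_{j+1}=\lambda_j+\big\lceil\varepsilon\lfloor\lambda_j^\alpha\rfloor\big\rceil.$$

Their cells satisfy $(\varepsilon/2)^d|\mathbf m|^\alpha\le\operatorname{vol}Q_{\mathbf m}\le|\mathbf m|^\alpha$. All our series are handled by the following condensation test.

**Lemma 3.1.** *If $f:(0,\infty)\to[0,\infty)$ is non-increasing, then*

$$\sum_{\mathbf n\in\mathbf Z_+^d}f(|\mathbf n|),\qquad\sum_{\mathbf m\in\Lambda(\varepsilon,M)}|\mathbf m|^\alpha f(|\mathbf m|),\qquad\int_1^\infty f(u)(\log u)^{d-1}\,du$$

*are all finite or all infinite.*

**Proof.** Consider any grid with $\lambda_1=M$. Its cells partition $[M,\infty)^d$, and $|\mathbf m|\le|\mathbf x|\le2^d|\mathbf m|$ for $\mathbf x\in Q_{\mathbf m}$, where $|\mathbf x|=x_1\cdots x_d$. Hence $\sum_{\mathbf m}f(|\mathbf m|)\operatorname{vol}Q_{\mathbf m}$ lies between the values at $c=1$ and $c=2^{-d}$ of

$$\int_{[M,\infty)^d}f(c|\mathbf x|)\,d\mathbf x=\frac{M^d}{(d-1)!}\int_1^\infty f(cM^du)(\log u)^{d-1}\,du.$$

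For this identity, substitute $x_i=Me^{y_i}$ and use that $\{\mathbf y\ge\mathbf 0:\sum y_i\le r\}$ has volume $r^d/d!$. Rescaling $u$ shows that the finiteness of the last integral does not depend on the factor $cM^d$. $\square$

The choice $f(u)=u^{-s-\alpha}$, where $s>0$, explains the constant in (2.2):

$$\sum_{\mathbf m\in\Lambda(\varepsilon,M)}|\mathbf m|^{-s}<\infty\iff s>1-\alpha.\tag{3.1}$$

Next take $f(u)=P(Z>ca(u))$, where $Z\ge0$ is a random variable and $c>0$. By Fubini's theorem, the integral in Lemma 3.1 equals $\mathrm EG(Z)$, where

$$G(z)=\int_1^{\max\{1,\,a^{-1}(z/c)\}}(\log u)^{d-1}\,du.$$

Since $a^{-1}(z)\sim Cz^{2/\alpha}(\log z)^{-1/\alpha}$, we have $G(z)\sim C\varphi(z)$ as $z\to\infty$. Therefore

$$\mathrm E\varphi(Z)<\infty\iff\sum_{\mathbf n\in\mathbf Z_+^d}P(Z>ca_{\mathbf n})<\infty\iff\sum_{\mathbf m\in\Lambda(\varepsilon,M)}|\mathbf m|^\alpha P(Z>ca_{\mathbf m})<\infty.\tag{3.2}$$

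The next lemma, which requires no moments, serves both the lower bound and the converse.

**Lemma 3.2.** *If $P(\limsup_{\mathbf n\to\infty}T_{\mathbf n}/a_{\mathbf n}<x)>0$, then, for all large $M$,*

$$\sum_{\mathbf m\in\Lambda(1,M)}P(T_{\mathbf m}>xa_{\mathbf m})<\infty.$$

**Proof.** The events $A_M=\{T_{\mathbf n}\le xa_{\mathbf n}\text{ whenever }\min_in_i\ge M\}$ increase with $M$, and their union has positive probability. Thus $P(A_M)>0$ for all large $M$.

For $\varepsilon=1$ we have $I_{\lambda_j}=\{\lambda_j+1,\dots,\lambda_{j+1}\}$. So the windows $W_{\mathbf m}$, $\mathbf m\in\Lambda(1,M)$, are disjoint and their sums are independent. If the series diverged, the second Borel–Cantelli lemma would give $P(A_M)=0$. $\square$

## 4. Truncation and exponential bounds

In this section $\mathrm EX=0$ and $\mathrm EX^2=1$. We truncate once, from above, at a small multiple of $a_{\mathbf n}$. The exponential of a truncated summand is then at most a small power of $|\mathbf n|$, and any moment of order greater than 2 absorbs this factor.

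**Lemma 4.1.** *Assume that $\mathrm E\varphi(X^+)<\infty$, and let $s,v>0$. Let $D\subset\mathbf Z_+^d$ satisfy $\sum_{\mathbf n\in D}|\mathbf n|^{-s}<\infty$. For $\mathbf n\in D$, let $B_{\mathbf n}\subset W_{\mathbf n}$ be non-random sets with $\#B_{\mathbf n}\le v|\mathbf n|^\alpha$. Then, almost surely,*

$$S(B_{\mathbf n})\le\sqrt{sv}\,a_{\mathbf n}\qquad\text{for all but finitely many }\mathbf n\in D.$$

**Proof.** Fix $p$ with $2<p<\min\{3,2/\alpha\}$, so that $\mathrm E(X^+)^p<\infty$. Choose $\delta>0$ so small that

$$\gamma:=\alpha(p/2-1)-2\delta\sqrt{s/v}>0,$$

and let $F_{\mathbf n}=\{X_{\mathbf k}\le\delta a_{\mathbf n}\text{ for all }\mathbf k\in B_{\mathbf n}\}$.

By (3.2) and the first Borel–Cantelli lemma, almost surely only finitely many $\mathbf k$ satisfy $X_{\mathbf k}>2^{-d}\delta a_{\mathbf k}$. Each $\mathbf k$ belongs to finitely many windows. Moreover, $\mathbf k\in W_{\mathbf n}$ implies $|\mathbf k|\le2^d|\mathbf n|$, and hence $a_{\mathbf k}\le2^da_{\mathbf n}$. Thus, almost surely, $F_{\mathbf n}$ occurs for all but finitely many $\mathbf n\in D$. By the first Borel–Cantelli lemma again, it suffices to show that

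$$P\big(\{S(B_{\mathbf n})>\sqrt{sv}\,a_{\mathbf n}\}\cap F_{\mathbf n}\big)\le C|\mathbf n|^{-s}.\tag{4.1}$$

The Taylor remainder $e^y-1-y-y^2/2$ is non-positive for $y\le0$. For $y>0$, it is at most $\min\{y^2,y^3\}e^y\le y^pe^y$. Since $1+y+y^2/2>0$ for all real $y$, it follows that, for $t,b>0$,

$$e^{tX}\mathbf 1\{X\le b\}\le1+tX+\tfrac12t^2X^2+t^pe^{tb}(X^+)^p.$$

Take expectations with $b=\delta a_{\mathbf n}$, and use $1+y\le e^y$. By Markov's inequality and independence, the probability in (4.1) is at most

$$\exp\Big\{-t\sqrt{sv}\,a_{\mathbf n}+\tfrac12v|\mathbf n|^\alpha t^2+v|\mathbf n|^\alpha t^pe^{t\delta a_{\mathbf n}}\mathrm E(X^+)^p\Big\}.$$

Put $L=\log^+|\mathbf n|$ and $t=\sqrt{2sL/(v|\mathbf n|^\alpha)}$, so that $ta_{\mathbf n}=2\sqrt{s/v}\,L$. The first two terms in the exponent equal $-2sL$ and $sL$. The third is at most $CL^{p/2}|\mathbf n|^{-\gamma}$, which is bounded. This proves (4.1). $\square$

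The lower estimate uses only the central limit theorem. Let $\Phi$ be the standard normal distribution function.

**Lemma 4.2.** *For every $x>0$,*

$$\liminf_{\mathbf n\to\infty}\frac{\log P(T_{\mathbf n}>xa_{\mathbf n})}{\log|\mathbf n|}\ge-x^2.$$

**Proof.** Fix $z>0$, write $N=N_{\mathbf n}$, and put $q=\lceil x^2a_{\mathbf n}^2/(z^2N)\rceil$. As $\mathbf n\to\infty$, we have $q\sim2x^2z^{-2}\log|\mathbf n|$ and $N/q\to\infty$.

Partition $W_{\mathbf n}$ into $q$ sets, each with $\lfloor N/q\rfloor$ or $\lceil N/q\rceil$ points. If the sum over each set exceeds $z\sqrt{N/q}$, then $T_{\mathbf n}>z\sqrt{qN}\ge xa_{\mathbf n}$. Independence and the central limit theorem therefore give

$$P(T_{\mathbf n}>xa_{\mathbf n})\ge\big(1-\Phi(z)+o(1)\big)^q.$$

So the lower limit is at least $2x^2z^{-2}\log(1-\Phi(z))$, which tends to $-x^2$ as $z\to\infty$. $\square$

## 5. Proof of Theorem 2.1

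For sufficiency, the case $\sigma=0$ is trivial, so we may assume by scaling that $\sigma=1$. It is enough to treat the lim sup, since we may replace $X$ by $-X$.

### 5.1. Sufficiency – the upper bound

Fix $0<\varepsilon\le1$. Every $\mathbf n\in\mathbf Z_+^d$ lies in exactly one cell $Q_{\mathbf m}$ of the grid $\Lambda(\varepsilon,1)$. We split $W_{\mathbf n}$ into a *core*, shared by the whole cell, and a *remainder*:

$$K_{\mathbf m}=\bigcap_{\mathbf r\in Q_{\mathbf m}\cap\mathbf Z_+^d}W_{\mathbf r},\qquad R_{\mathbf n}=W_{\mathbf n}\setminus K_{\mathbf m}.$$

We claim that, for all $\mathbf m\in\Lambda(\varepsilon,1)$ and all $\mathbf n\in\mathbf Z_+^d$,

$$\#K_{\mathbf m}\le|\mathbf m|^\alpha,\qquad\#R_{\mathbf n}\le3d\varepsilon|\mathbf n|^\alpha.\tag{5.1}$$

The first bound holds because $K_{\mathbf m}\subset W_{\mathbf m}$.

For the second, note that passing from $I_r$ to $I_{r+1}$ removes one point and adds at most two. As $r$ runs through the integers of the $i$th side of $Q_{\mathbf m}$, it makes $\lceil\varepsilon\lfloor m_i^\alpha\rfloor\rceil-1\le\varepsilon n_i^\alpha$ such steps. So at most $3\varepsilon n_i^\alpha$ integers belong to some, but not all, of these intervals $I_r$. Every point of $R_{\mathbf n}$ has, for some $i$, such an integer as its $i$th coordinate. Hence $\#R_{\mathbf n}\le\sum_i3\varepsilon n_i^\alpha\prod_{l\ne i}n_l^\alpha$, which is the second bound.

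Now apply Lemma 4.1 twice:

- to the cores, with $D=\Lambda(\varepsilon,1)$, $s=1-\alpha+\varepsilon$ and $v=1$, as (3.1) allows;
- to the remainders, with $D=\mathbf Z_+^d$, $s=2$ and $v=3d\varepsilon$.

Each cell contains finitely many lattice points, and $a_{\mathbf m}\le a_{\mathbf n}$ for $\mathbf n\in Q_{\mathbf m}$. Thus, almost surely, for all but finitely many $\mathbf n\in\mathbf Z_+^d$,

$$T_{\mathbf n}=S(K_{\mathbf m})+S(R_{\mathbf n})\le\big(\sqrt{1-\alpha+\varepsilon}+\sqrt{6d\varepsilon}\,\big)a_{\mathbf n}.\tag{5.2}$$

Letting $\varepsilon\to0$ along a sequence gives $\limsup_{\mathbf n\to\infty}T_{\mathbf n}/a_{\mathbf n}\le\sqrt{1-\alpha}$ a.s.

### 5.2. Sufficiency – the lower bound

Let $0<x<\sqrt{1-\alpha}$. By Lemma 4.2 and (3.1), for all large $M$,

$$\sum_{\mathbf m\in\Lambda(1,M)}P(T_{\mathbf m}>xa_{\mathbf m})\ge\sum_{\mathbf m\in\Lambda(1,M)}|\mathbf m|^{-(1-\alpha)}=\infty.$$

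Lemma 3.2 then shows that $\limsup_{\mathbf n\to\infty}T_{\mathbf n}/a_{\mathbf n}\ge x$ a.s. Letting $x$ increase to $\sqrt{1-\alpha}$ along a sequence completes the proof of (2.2).

### 5.3. Necessity

By (2.3), there is an $x>0$ such that $\limsup_{\mathbf n\to\infty}|T_{\mathbf n}|/a_{\mathbf n}<x/2$ with some probability $\theta>0$. Let $(X',\{X'_{\mathbf k}\})$ be an independent copy of $(X,\{X_{\mathbf k}\})$, and put

$$Y=X-X',\qquad Y_{\mathbf k}=X_{\mathbf k}-X'_{\mathbf k},\qquad U_{\mathbf n}=\sum_{\mathbf k\in W_{\mathbf n}}Y_{\mathbf k}.$$

Then $\limsup_{\mathbf n\to\infty}U_{\mathbf n}/a_{\mathbf n}<x$ with probability at least $\theta^2$. Lemma 3.2, applied to $\{Y_{\mathbf k}\}$, provides an $M$ with

$$\sum_{\mathbf m\in\Lambda(1,M)}P(U_{\mathbf m}>xa_{\mathbf m})<\infty.\tag{5.3}$$

Since the $Y_{\mathbf k}$ are symmetric, we have, for $y>0$,

$$P\Big(\max_{\mathbf k\in W_{\mathbf m}}|Y_{\mathbf k}|>y\Big)\le2P(|U_{\mathbf m}|>y)=4P(U_{\mathbf m}>y).\tag{5.4}$$

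To see this, represent each $Y_{\mathbf k}$ as its modulus times an independent fair sign. Condition on the moduli, select a term with the largest modulus, and condition on all the other signs. Because $\max\{|b+c|,|b-c|\}\ge|c|$, at least one value of the remaining sign makes $|U_{\mathbf m}|$ at least as large as that modulus.

Put $\pi_{\mathbf m}=P(|Y|>xa_{\mathbf m})$. By (5.4),

$$\tfrac12\min\{N_{\mathbf m}\pi_{\mathbf m},1\}\le1-e^{-N_{\mathbf m}\pi_{\mathbf m}}\le1-(1-\pi_{\mathbf m})^{N_{\mathbf m}}\le4P(U_{\mathbf m}>xa_{\mathbf m}).$$

So (5.3) gives $\sum_{\mathbf m\in\Lambda(1,M)}N_{\mathbf m}\pi_{\mathbf m}<\infty$. As $N_{\mathbf m}\ge2^{-d}|\mathbf m|^\alpha$, (3.2) yields $\mathrm E\varphi(|X-X'|)<\infty$.

By Fubini's theorem, $\mathrm E\varphi(|X-c|)<\infty$ for some real $c$. The same then holds for every $c$, because $\varphi$ is continuous and $\varphi(|y-c|)\sim\varphi(|y|)$ as $|y|\to\infty$. In particular, (2.1) holds, and $\mathrm EX^2<\infty$ since $2/\alpha>2$.

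Finally, let $\mu=\mathrm EX$. The sufficiency part applies to $X-\mu$ and shows that

$$\limsup_{\mathbf n\to\infty}\frac{|T_{\mathbf n}-\mu N_{\mathbf n}|}{a_{\mathbf n}}<\infty\qquad\text{a.s.}$$

Since $N_{\mathbf n}/a_{\mathbf n}\to\infty$, this is compatible with (2.3) only if $\mu=0$. $\square$

## 6. Additional results and remarks

### 6.1. The meaning of $\mathbf n\to\infty$

Theorem 2.1 also holds when the limits are taken as $|\mathbf n|\to\infty$, so that some coordinates may stay bounded. The upper bound persists because (5.2) has only finitely many exceptions in the whole lattice. The lower bound and the converse persist because the change can only increase a lim sup.

### 6.2. A one-sided moment condition

Sections 5.1 and 5.2 use (2.1) only through Lemma 4.1. Hence the lim sup statement in (2.2) holds as soon as $\mathrm EX=0$, $\mathrm EX^2=\sigma^2<\infty$ and

$$\mathrm E(X^+)^{2/\alpha}(\log^+X^+)^{d-1-1/\alpha}<\infty.$$

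For $d=1$, a one-sided LSL is due to Chow and Lai [3].
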